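\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\kp}{\kappa}
\newcommand{\tS}{\widetilde S}
\newcommand{\tn}{\widetilde{\mathfrak n}}
\newcommand{\up}{{\textstyle\prod_{\mathcal U}}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

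\numberwithin{equation}{section}

\begin{document}
\title[Uniformity of Artin approximation]{Uniformity of Artin approximation\\ over an excellent ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a system of polynomial equations over a quasi-excellent ring $R$ of finite dimension. We prove that its Artin functions at all the prime ideals of $R$ are bounded by a single function. This solves the nonlinear form of the uniform Artin--Rees problem of Eisenbud and Hochster. In fact, to any prescribed order, all sufficiently good approximate solutions, at all primes, come from one solution in a smooth $R$-algebra.
\end{abstract}

\maketitle

\section{Introduction and Main Results}
\label{sec:intro}

Many local questions of algebraic and analytic geometry depend on the possibility of correcting an approximate solution of a system of equations to an exact one. Let $(S,\nn)$ be a local ring, and let $f=(f_1,\dots,f_r)$ be polynomials over $S$ in the unknowns $y=(y_1,\dots,y_m)$. The \emph{Artin function} of $f$ assigns to $c\geq1$ the least $N$ such that every $a\in S^m$ with $f(a)\equiv0\pmod{\nn^N}$ is congruent modulo $\nn^c$ to a solution of $f=0$ in $S^m$. This function is finite whenever $S$ is excellent and Henselian, by the work of Greenberg \cite{gr}, Artin \cite{ar}, Pfister and Popescu \cite{pp}, and Popescu \cite{po}.

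When $f$ is defined over a ring $R$ which is not necessarily local, one obtains an Artin function at every point of $\Spec R$, and the problem arises whether these functions have a common bound. For homogeneous linear systems this is a question about the Artin--Rees lemma. Eisenbud and Hochster \cite{eh} asked whether, over an excellent ring, one Artin--Rees exponent serves all maximal ideals, and Duncan and O'Carroll \cite{do} proved that it does. An analytic version is due to Bierstone and Milman \cite{bm}, and a version for arbitrary ideals in large classes of rings to Huneke \cite{hu}.

For nonlinear systems, the uniform results that we know of concern families of equations over a power series ring. Artin \cite[Thm.\,6.1]{ar} and Becker, Denef, Lipshitz and van den Dries \cite{bdld} treated polynomials of bounded degree. Families with analytic parameters were considered by Denef and Lipshitz \cite[\S\,8]{dl}; see also \cite{et} and the survey \cite{ro2}. These results give a common bound at the rational points of an algebraic variety, because translation preserves degrees. The completions of a general excellent ring, however, do not come with presentations of this kind, and their dimensions and residue characteristics vary. We solve the problem for arbitrary systems, in all characteristics.

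\begin{theorem}
\label{t:1}
Let $R$ be a quasi-excellent ring of finite Krull dimension, and let $f\in R[y]^r$. There is a function $\beta:\N\to\N$ with the following property. Let $\pp$ be any prime ideal of $R$, and let $S$ be the Henselization, a strict Henselization, or the completion of $R_\pp$. If $c\geq1$ and $a\in S^m$ satisfy
\[
f(a)\equiv0\pmod{\pp^{\beta(c)}S},
\]
then there exists $a'\in S^m$ such that $f(a')=0$ and $a'\equiv a\pmod{\pp^cS}$.
\end{theorem}

Unlike in the Artin--Rees lemma, $\beta$ cannot in general be taken linear, even for one prime \cite{ro1}. It is also not enough to assume that every local ring of $R$ is excellent. Indeed, a construction of Hochster \cite[Prop.\,1]{ho} gives a one-dimensional Noetherian domain whose localizations at maximal ideals are the local rings at the origin of the cusps $L_n[t^2,t^{2n+1}]$, $n\geq1$, for certain fields $L_n$. In $S=L_n[[t^2,t^{2n+1}]]$ the element $a=t^{2n+1}$ satisfies
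\[
a\notin\nn^2\qquad\text{and}\qquad a^2\in\nn^{2n+1}.
\]
The only solution of $y^2=0$ in $S$ is $0$, so no value of $\beta(2)$ works for all $n$.

Theorem~\ref{t:1} will be derived from a finiteness theorem for the solutions themselves. To state it, we enlarge the class of local rings under consideration. Recall that a homomorphism of Noetherian rings is \emph{regular} if it is flat and has geometrically regular fibres.

\begin{definition}
\label{def:H}
For a Noetherian ring $R$ and $d\in\N$, let $\HH(R,d)$ be the class of Henselian Noetherian local $R$-algebras $(S,\nn)$ such that $R\to S$ is regular and $\dim S\leq d$.
\end{definition}

The rings $S$ of Theorem~\ref{t:1} belong to $\HH(R,\dim R)$. The class $\HH(R,d)$ also contains the Henselian local rings of dimension at most $d$ of all smooth $R$-schemes.

\begin{theorem}
\label{t:2}
Let $R$ be a quasi-excellent ring, let $f\in R[y]^r$, and let $c\geq1$ and $d\in\N$. Then there exist an integer $N$, a smooth $R$-algebra $B$, and $b\in B^m$ with $f(b)=0$, such that the following holds. For every $(S,\nn)\in\HH(R,d)$ and every $a\in S^m$ with $f(a)\equiv0\pmod{\nn^N}$, there is a homomorphism of $R$-algebras $\varphi:B\to S$ with
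\[
\varphi(b)\equiv a\pmod{\nn^c}.
\]
\end{theorem}

Smooth algebras are understood to be of finite presentation, and $B=0$ is allowed. Over a discrete valuation ring, N\'eron's smoothening \cite[\S\,3.1]{blr} factors all the unramified points of a generically smooth scheme through one smooth scheme. Theorem~\ref{t:2} is a counterpart of this, to finite order, for arbitrary equations over a base of any dimension. Our proof gives no effective bound for $N$.

\begin{remark}
\label{rem:insep}
Geometric regularity of the fibres cannot be weakened to regularity. Let $k=\F_p(t_1,t_2,\dots)$, $R=k[[x]]$, and $S_n=k(t_1^{1/p},\dots,t_n^{1/p})[[x]]$. Then $S_n$ is finite and flat over $R$, and both fibres are fields. The equation $y^p=\sum_{j\geq1}t_jx^{pj}$ has a solution modulo $x^{p(n+1)}$ in $S_n$, but no exact one.
\end{remark}

The use of ultraproducts in approximation problems goes back to \cite{bdld}. For one excellent local ring, the map to the completion of an ultrapower is known to be regular (see \cite[Cor.\,8.1.16]{sch}), and the deduction of strong approximation from such a statement is due to Popescu. We follow this pattern. The new step is Proposition~\ref{prop:regular}, which shows that regularity persists when the prime moves, although the residue field of the limit may then be inseparable over the corresponding residue field of $R$. As in the linear theory \cite{eh,do}, the hypothesis on $R$ is exploited through the generic regularity of its quotient domains.

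We give two applications. The first is a theorem of Chevalley type for the points of a scheme that can be reached from smooth schemes.

\begin{corollary}
\label{cor:constr}
Let $X$ be a scheme of finite type over a quasi-excellent ring $R$ of finite dimension. The union of the images of all $R$-morphisms $Z\to X$, with $Z$ smooth over $R$, is the image of one such morphism of finite type. In particular, it is a constructible subset of $X$.
\end{corollary}

The second is a uniform version of Artin's theorem on formally isomorphic singularities \cite[Cor.\,2.6]{ar}. The singularities need not be isolated, and the points need not be closed.

\begin{corollary}
\label{cor:det}
Let $X$ and $X'$ be schemes of finite type over a quasi-excellent ring $R$ of finite dimension, and let $c\geq1$. There is $N\geq c$ such that, for all $x\in X$ and $x'\in X'$, every $R$-isomorphism $\OO_{X',x'}/\mm_{x'}^N\to\OO_{X,x}/\mm_x^N$ agrees modulo $\mm_x^c$ with an $R$-isomorphism of Henselizations $\OO^h_{X',x'}\to\OO^h_{X,x}$.
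\end{corollary}

The linear theorem of \cite{do} does not require $R$ to have finite dimension. In the last section we remove the bounds on dimension from Theorems~\ref{t:1} and~\ref{t:2} when the residue fields of $R$ have finite degree of imperfection, in particular when $R\supset\Q$. We do not know whether they can be removed in general.

\section{Regular Homomorphisms}
\label{sec:regular}

A Noetherian ring $R$ is \emph{quasi-excellent} if $R_\pp\to\widehat{R_\pp}$ is regular for every prime $\pp$, and the regular locus of every $R$-algebra of finite type is open. Localizations of $R$ and algebras of finite type over $R$ are then quasi-excellent. For a field $k$ we let $p$ denote its characteristic exponent, so that $k^{1/p}=k$ in characteristic zero. For a local ring $(S,\nn)$ we put $\gr S=\bigoplus_j\nn^j/\nn^{j+1}$.

\begin{remark}
\label{rem:facts}
We shall use the following known results. In this list $R$ and $S$ are Noetherian.

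(1) Regular homomorphisms are stable under composition and under base change of finite type. If $R\to S$ is regular and $R$ is a regular ring, then so is $S$ \cite[\S\,32]{ma}.

(2) A local homomorphism $(R,\mm,k)\to(S,\nn)$ is \emph{formally smooth} if, for every $R$-algebra $C$ and ideal $J$ with $J^2=0$, each $R$-homomorphism $S\to C/J$ killing a power of $\nn$ lifts to $C$. This holds if and only if $S$ is flat over $R$ and $(S/\mm S)\otimes_kk'$ is regular for every finite subextension $k'$ of $k^{1/p}/k$ \cite[$0_{\mathrm{IV}}$, 19.7.1 and 22.5.8]{ega}.

(3) (Andr\'e \cite{an}.) A formally smooth local homomorphism $R\to S$ with $R$ quasi-excellent is regular.

(4) (Popescu \cite{po}.) If $R\to S$ is regular, then $S$ is a filtered colimit of smooth $R$-algebras. Hence, if $f\in R[y]^r$ and $f(a)=0$ with $a\in S^m$, there are a smooth $R$-algebra $B$, a solution $b\in B^m$, and an $R$-homomorphism $B\to S$ sending $b$ to $a$.

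(5) If $B$ is smooth over $R$ and $(S,\nn)$ is a Henselian local $R$-algebra, then every $R$-homomorphism $B\to S/\nn^c$, $c\geq1$, lifts to $S$. (Locally $B$ is \'etale over a polynomial ring. Lift the images of the variables, and apply Hensel's lemma.)

(6) (Hironaka \cite[Ch.\,II, \S\,1]{hi}; see also \cite[IV, 19.7.1]{ega}.) Let $(S,\nn,\kp)$ be local, and let $J\subset\nn$ be an ideal such that $S/J$ is regular and $\gr_JS=\bigoplus_jJ^j/J^{j+1}$ is flat over $S/J$. If $z_1,\dots,z_e\in\nn$ lift a regular system of parameters of $S/J$, then the natural map
\[
(\gr_JS\otimes_{S/J}\kp)[Z_1,\dots,Z_e]\to\gr S,\qquad Z_l\mapsto z_l\bmod\nn^2,
\]
is an isomorphism.

(7) If $(S,\nn)$ is local and the classes $Z_l\in\nn/\nn^2$ of $z_1,\dots,z_e\in\nn$ form a regular sequence in $\gr S$, then $z$ is a regular sequence in $S$, and $\gr(S/(z))=(\gr S)/(Z)$ \cite{vv}.
\end{remark}

Let $\qq$ be a prime ideal of a Noetherian ring $R$. We write
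\begin{equation}
\label{e:notation}
D=R/\qq,\qquad k=\operatorname{Frac}D,\qquad G=\bigoplus_{j\geq0}\qq^j/\qq^{j+1}.
\end{equation}
Given a Noetherian local $R$-algebra $(S,\nn,\kp)$ with $\qq S\subset\nn$, and a sequence $z=(z_1,\dots,z_e)$ in $\nn$, there is a homomorphism of graded $\kp$-algebras
\[
\gamma_{S,z}:G[Z_1,\dots,Z_e]\otimes_D\kp\to\gr S.
\]
It is induced by $R\to S$ on $G$, and it sends $Z_l$ to $z_l\bmod\nn^2$.

\begin{lemma}
\label{lem:flat}
Suppose that $\gamma_{S,z}$ is an isomorphism.
\begin{enumerate}
\item If $z$ is split into two subsequences $z'$ and $z''$, then $\gamma_{S/(z''),z'}$ is an isomorphism.
\item If $\qq$ is the contraction of $\nn$, then $S$ is flat over $R_\qq$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any set of variables of a polynomial ring forms a regular sequence, so (1) follows from Remark~\ref{rem:facts}\,(7).

For (2), put $W=S/(z)$. By (1), $\gr W=G\otimes_D\kp=\gr(R_\qq)\otimes_k\kp$. In particular the maximal ideal of $W$ is $\qq W$, and the local flatness criterion \cite[Thm.\,22.3]{ma} shows that $W$ is flat over $R_\qq$. By Remark~\ref{rem:facts}\,(7), $z$ is a regular sequence in $S$. Flatness of the quotient by a regular sequence implies flatness of $S$ \cite[Cor.\ to Thm.\,22.5]{ma}.
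\end{proof}

By a \emph{radical extension} of $D$ we shall mean a ring $D'$, finite over $D$, with $D\subset D'\subset D^{1/p}$. Every finite subextension of $k^{1/p}/k$ is the fraction field of a radical extension. The map $\Spec D'\to\Spec D$ is a universal homeomorphism, so $S\otimes_RD'$ is local whenever $(S,\nn)$ is local and $\qq S\subset\nn$.

\begin{lemma}
\label{lem:generic}
Let $R$ be quasi-excellent, and let $D'$ be a radical extension of $D$. There is $g\in R\setminus\qq$ with the following property. If $(S,\nn)$ is a Noetherian local ring, $R\to S$ is regular, $\qq S\subset\nn$, and $g$ is a unit in $S$, then
\begin{enumerate}
\item $S/\qq S$ and $S\otimes_RD'$ are regular local rings;
\item $\gamma_{S,z}$ is an isomorphism for every lift $z$ of a regular system of parameters of $S/\qq S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The regular loci of the domains $D$ and $D'$ are open and non-empty, and every non-zero ideal of $D'$ meets $D\setminus\{0\}$. We can therefore choose $g$ so that $D_g$ and $D'_g$ are regular. Since $G$ is a $D$-algebra of finite type, generic freeness \cite[Thm.\,24.1]{ma} allows us to assume also that $G_g$ is free over $D_g$.

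The maps $D_g\to S/\qq S$ and $D'_g\to S\otimes_RD'$ are base changes of $R\to S$. Thus (1) follows from Remark~\ref{rem:facts}\,(1). As $S$ is flat over $R$, we have $\gr_{\qq S}S=G_g\otimes_{D_g}S/\qq S$, which is free over $S/\qq S$. Now (2) is Remark~\ref{rem:facts}\,(6).
\end{proof}

\section{Limits of local rings}
\label{sec:limits}

This section recalls the completed ultraproducts, or \emph{cataproducts}, of Schoutens \cite[Ch.\,8]{sch}. Let $\UU$ be an ultrafilter on a set $I$. A statement holds for \emph{almost all} $i$ if it holds on a member of $\UU$. The ultraproduct of a family $(M_i)_{i\in I}$ is denoted by $\up M_i$. Ultraproducts are exact and commute with finite direct sums. Therefore, for modules over a Noetherian ring $R$,
\begin{equation}
\label{e:tensor}
(\up M_i)\otimes_RE=\up(M_i\otimes_RE)\qquad\text{if $E$ is finitely generated.}
\end{equation}

Let $(S_i,\nn_i,\kp_i)_{i\in I}$ be Noetherian local $R$-algebras. We define their \emph{limit} to be the $R$-algebra
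\[
\tS=\varprojlim_j\ \up S_i/\nn_i^j ,
\]
and we let $F^j$ be the kernel of its projection to the $j$-th term. Then $\tS$ is local, with maximal ideal $\tn=F^1$ and residue field $K=\up\kp_i$. Moreover, $F^jF^l\subset F^{j+l}$, and
\begin{equation}
\label{e:quot}
\tS/F^j=\up S_i/\nn_i^j,\qquad F^j/F^{j+1}=\up\nn_i^j/\nn_i^{j+1}.
\end{equation}

\begin{lemma}
\label{lem:cata}
Suppose that, for some $e\in\N$, almost all $\nn_i$ are generated by $e$ elements.
\begin{enumerate}
\item The ring $\tS$ is Noetherian and complete, and $F^j=\tn^j$ for all $j$.
\item If almost all $S_i$ are regular, then $\tS$ is regular.
\item Let $E$ be a finite $R$-algebra. If almost all $S_i\otimes_RE$ are regular local rings, then so is $\tS\otimes_RE$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Generators of the $\nn_i$ define elements $w_1,\dots,w_e\in F^1$. By \eqref{e:quot}, the monomials of degree $j$ in $w$ span $F^j/F^{j+1}$ over $K$. Since $\tS$ is complete for the filtration $F$, successive approximation shows that these monomials generate $F^j$, whence $F^j=\tn^j$. A complete filtered ring whose graded ring is Noetherian is itself Noetherian.

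(2) Almost all $S_i$ have the same dimension $h\leq e$. By \eqref{e:quot}, $\gr\tS$ is a polynomial ring in $h$ variables over $K$.

(3) Let $E$ be generated by $s$ elements as a module, put $E_i=S_i\otimes_RE$, and let $\mm_i$ be the maximal ideal of $E_i$. The local $\kp_i$-algebra $E_i/\nn_iE_i$ has dimension at most $s$ as a vector space. Hence $\mm_i$ is generated by $e+s$ elements, and
\begin{equation}
\label{e:cofinal}
\mm_i^s\subset\nn_iE_i\subset\mm_i.
\end{equation}
The ring $\tS\otimes_RE$ is finite over $\tS$, and so it is $\tn$-adically complete. By \eqref{e:tensor} and \eqref{e:quot}, it equals $\varprojlim_j\up E_i/\nn_i^jE_i$. By \eqref{e:cofinal}, this is the limit of the local rings $E_i$, which is regular by (2).
\end{proof}

\section{Regularity along the limit prime}
\label{sec:prime}

From now on $R$ is quasi-excellent. Given a family $(S_i)$ as in Section~\ref{sec:limits}, we call
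\[
\qq=\ker(R\to K)
\]
its \emph{limit prime}, and we use the notation \eqref{e:notation}. Each $g\in R\setminus\qq$ is a unit in almost all $S_i$. Each element of $\qq$ maps into almost all $\nn_i$. Since $\qq$ is finitely generated, it follows that
\begin{equation}
\label{e:inside}
\qq S_i\subset\nn_i\qquad\text{for almost all }i.
\end{equation}
Thus the closed points of the $\Spec S_i$ map into $\Spec D$, and almost all of them avoid any given proper closed subset of it.

\begin{definition}
\label{def:adm}
A family of Noetherian local $R$-algebras $S_i$, together with finite sequences $z_i$ in $\nn_i$, is \emph{admissible} if
\begin{itemize}
\item[(a)] for almost all $i$, the ring $S_i/\qq S_i$ is regular, $z_i$ lifts a regular system of parameters of it, and $\gamma_{S_i,z_i}$ is an isomorphism;
\item[(b)] every finite subextension of $k^{1/p}/k$ is contained in the fraction field of a radical extension $D'$ of $D$ such that $S_i\otimes_RD'$ is regular for almost all $i$.
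\end{itemize}
\end{definition}

\begin{lemma}
\label{lem:adm}
If all the maps $R\to S_i$ are regular, then $(S_i,z_i)$ is admissible for suitable sequences $z_i$ of length at most $\dim S_i$.
\end{lemma}

\begin{proof}
For each radical extension $D'$, the element $g$ of Lemma~\ref{lem:generic} is a unit in almost all $S_i$. Together with \eqref{e:inside}, this gives (b). The case $D'=D$ gives (a).
\end{proof}

\begin{proposition}
\label{prop:regular}
Let $(S_i,z_i)$ be an admissible family in which the $z_i$ have bounded length, and let $e$ be the common length of almost all of them. Then $\tS$ is a complete Noetherian local ring with $\gr\tS=G[Z_1,\dots,Z_e]\otimes_DK$. The map $R_\qq\to\tS$ is formally smooth, and $R\to\tS$ is regular.
\end{proposition}

\begin{proof}
By (a), $\nn_i=\qq S_i+(z_i)$ for almost all $i$, so Lemma~\ref{lem:cata} applies. The $z_i$ define a sequence $z$ of $e$ elements of $\tn$. Every graded piece of $G[Z_1,\dots,Z_e]$ is a finitely generated $D$-module. By \eqref{e:tensor} and \eqref{e:quot}, the map $\gamma_{\tS,z}$ is therefore, in each degree, the ultraproduct of the maps $\gamma_{S_i,z_i}$. Hence it is an isomorphism. The contraction of $\tn$ is $\qq$, so $\tS$ is flat over $R_\qq$ by Lemma~\ref{lem:flat}\,(2).

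Next let $k'$ be a finite subextension of $k^{1/p}/k$. Choose $D'$ as in (b), with fraction field $k''\supset k'$. Since $k\otimes_DD'=k''$, we have
\[
(\tS/\qq\tS)\otimes_kk''=\tS\otimes_RD'.
\]
This ring is regular by Lemma~\ref{lem:cata}\,(3). It is faithfully flat over $(\tS/\qq\tS)\otimes_kk'$, which is consequently regular as well \cite[Thm.\,23.7]{ma}. By Remark~\ref{rem:facts}\,(2), $R_\qq\to\tS$ is formally smooth. By Remark~\ref{rem:facts}\,(3) it is regular, and so is its composite with $R\to R_\qq$.
\end{proof}

\section{Proofs of the main theorems}
\label{sec:proofs}

We begin with Theorem~\ref{t:2}, on which the other three statements rest.

\subsection{Proof of Theorem~\ref{t:2}}
\label{ss:t2}

Let $\BB$ be a set of representatives for the isomorphism classes of pairs $(B,b)$, where $B$ is a smooth $R$-algebra, $b\in B^m$, and $f(b)=0$. Say that $(B,b)$ \emph{captures} a pair $(S,a)$ if some $R$-homomorphism $\varphi:B\to S$ satisfies $\varphi(b)\equiv a\pmod{\nn^c}$. A finite product of members of $\BB$ is again such a pair, and it captures everything captured by one of its factors.

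Suppose that the theorem fails. Let $I$ be the set of pairs $i=(N,\Phi)$, with $N\in\N$ and $\Phi$ a finite subset of $\BB$. For each $i=(N,\Phi)$ we can then choose $(S_i,\nn_i)\in\HH(R,d)$ and $a_i\in S_i^m$ so that
\begin{equation}
\label{e:bad}
f(a_i)\equiv0\pmod{\nn_i^N},\quad\text{and no member of $\Phi$ captures $(S_i,a_i)$.}
\end{equation}
Order $I$ componentwise. It is directed, so there is an ultrafilter $\UU$ containing all the sets $\{i\in I:i\geq i_0\}$. Let $\tS$ be the limit of the $S_i$, and let $a\in\tS^m$ be defined by the $a_i$. For every $j$ we have $f(a_i)\equiv0\pmod{\nn_i^j}$ for almost all $i$. Hence $f(a)=0$.

By Lemma~\ref{lem:adm} and Proposition~\ref{prop:regular}, $R\to\tS$ is regular. Remark~\ref{rem:facts}\,(4) now yields $(B,b)\in\BB$ and an $R$-homomorphism
\begin{equation}
\label{e:psi}
\psi:B\to\tS/F^c=\up S_i/\nn_i^c,\qquad\psi(b)=a\bmod F^c.
\end{equation}
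This is the only place where the bound $d$ is used.

Write $B=R[u_1,\dots,u_s]/(h_1,\dots,h_t)$, and represent $b$ by polynomials $b(u)$. Choose representatives $v_i\in(S_i/\nn_i^c)^s$ of $\psi(u)$. The finitely many identities $h(v_i)=0$ and $b(v_i)=a_i$ hold in $S_i/\nn_i^c$ for almost all $i$. For these $i$ we get an $R$-homomorphism $B\to S_i/\nn_i^c$ sending $b$ to the class of $a_i$, and it lifts to $S_i$ by Remark~\ref{rem:facts}\,(5). Thus $(B,b)$ captures almost all $(S_i,a_i)$. But $(B,b)\in\Phi$ for almost all $i=(N,\Phi)$, in contradiction with \eqref{e:bad}.
\qed

\subsection{Proof of Theorem~\ref{t:1}}

The maps from $R$ to the Henselization and to a strict Henselization of $R_\pp$ are regular. So is the map to the completion, because $R$ is quasi-excellent. These three rings are Noetherian and Henselian, have dimension at most $\dim R$, and have maximal ideal generated by $\pp$. Given $c$, let $N$, $B$ and $b$ be as in Theorem~\ref{t:2} with $d=\dim R$. Put $\beta(c)=N$ and $a'=\varphi(b)$. Then $f(a')=\varphi(f(b))=0$ and $a'\equiv a\pmod{\pp^cS}$.
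\qed

\subsection{Proof of Corollary~\ref{cor:constr}}

Using a finite affine cover, we may assume that $X=\Spec R[y]/(f)$. Apply Theorem~\ref{t:2} with $c=1$ and $d=\dim R+m$. The solution $b$ defines a morphism $\Spec B\to X$. Let $x$ be a point in the image of an $R$-morphism $Z\to X$ with $Z$ smooth over $R$. We show that $x$ lies in the image of $\Spec B$.

Let $\zeta$ be the generic point of an irreducible component of the fibre $Z_x$. The local ring of the fibre at $\zeta$ has dimension zero, so $\dim\OO_{Z,\zeta}\leq\dim\OO_{X,x}\leq d$ by \cite[Thm.\,15.1]{ma}. Hence $S=\OO^h_{Z,\zeta}$ belongs to $\HH(R,d)$. The morphism $\Spec S\to X$ is given by a solution $a\in S^m$, and there is $\varphi:B\to S$ with $\varphi(b)\equiv a\pmod\nn$. The composite $\Spec S\to\Spec B\to X$ therefore sends the closed point to $x$. Finally, the image of $\Spec B$ is constructible by Chevalley's theorem.
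\qed

\subsection{Proof of Corollary~\ref{cor:det}}

We may assume that $c\geq2$ and, using finite affine covers, that $X=\Spec A$ and $X'=\Spec A'$. Both $A$ and $A'$ are quasi-excellent of finite dimension. Write $A'=R[y]/(f)$, and apply Theorem~\ref{t:1} to $f$, regarded as a system over $A$. Do the same with $A$ and $A'$ interchanged, and let $N\geq c$ be at least as large as both values $\beta(c)$.

An $R$-isomorphism $\theta:\OO_{X',x'}/\mm_{x'}^N\to\OO_{X,x}/\mm_x^N$ gives a solution of $f=0$ modulo $\mm_x^N$. Hence there is an $R$-homomorphism $A'\to\OO^h_{X,x}$ which agrees with $\theta$ modulo $\mm_x^c$. It extends to a local homomorphism $u:\OO^h_{X',x'}\to\OO^h_{X,x}$. In the same way, $\theta^{-1}$ gives a homomorphism $v$ in the opposite direction. Since $c\geq2$, both are bijective on residue fields and on cotangent spaces, so their completions $\hat u$ and $\hat v$ are surjective. A surjective endomorphism of a Noetherian ring is injective. Applying this to $\hat v\hat u$, we see that $\hat u$ is an isomorphism.

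The map $u$ comes from an $R$-morphism to $X'$ from an \'etale neighbourhood of $x$ with trivial residue extension. This morphism induces an isomorphism of completed local rings. It is thus \'etale at the marked point \cite[IV, 17.6.3]{ega}, with trivial residue extension, and so $u$ is an isomorphism.
\qed

\section{Appendix: Rings of infinite dimension}
\label{sec:infinite}

If the dimensions of the $S_i$ are unbounded, their limit need not be Noetherian. We show here that, under a hypothesis on residue fields, it is a completed polynomial ring over a Noetherian limit to which Proposition~\ref{prop:regular} applies. This gives the following supplement.

\begin{theorem}
\label{t:3}
Let $R$ be a quasi-excellent ring such that $[k^{1/p}:k]<\infty$ for the residue field $k$ of every prime ideal. Then $N$, $B$ and $b$ in Theorem~\ref{t:2} can be chosen independently of $d$. Consequently, Theorem~\ref{t:1} holds for $R$ even if $\dim R=\infty$.
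\end{theorem}

We argue as in Section~\ref{ss:t2}, now allowing $S_i$ to be any member of $\bigcup_d\HH(R,d)$. We obtain a non-principal ultrafilter $\UU$, a limit $\tS$, and a solution $a\in\tS^m$. By Lemma~\ref{lem:adm} there are sequences $z_i$, of lengths $e_i$, such that $(S_i,z_i)$ is admissible. It remains only to construct $(B,b)$ and $\psi$ as in \eqref{e:psi}. Below we discard sets of indices outside $\UU$ without comment.

\subsection{A Noetherian slice}

Choose $t_1,\dots,t_h\in D$ forming a $p$-basis of $k$, with $h=0$ in characteristic zero. Then
\[
D'=D[u_1,\dots,u_h]/(u_1^p-t_1,\dots,u_h^p-t_h)
\]
is a radical extension of $D$ with fraction field $k^{1/p}$. By Lemma~\ref{lem:generic}, $C_i=S_i\otimes_RD'$ is a regular local ring. It is finite and free over $S_i/\qq S_i$, and so has dimension $e_i$. The ring $C_i/(z_i)$ is an Artinian local quotient of $\kp_i[u_1,\dots,u_h]$, so its maximal ideal is generated by $h$ elements. Therefore $z_i$ spans a subspace of codimension at most $h$ in the cotangent space of $C_i$.

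Let $z_i''$ be a subsequence of $z_i$ which gives a basis of that subspace, and let $z_i'$ consist of the remaining terms. We may assume that all the $z_i'$ have the same length, which is at most $h$. Put $T_i=S_i/(z_i'')$. The family $(T_i,z_i')$ has limit prime $\qq$, and it is admissible. Indeed, condition (a) follows from Lemma~\ref{lem:flat}\,(1), and (b) holds because $T_i\otimes_RD'=C_i/(z_i'')$ is regular. By Proposition~\ref{prop:regular}, the limit $(T,\mm)$ of the $T_i$ is a complete Noetherian local ring, formally smooth over $R_\qq$, and
\[
\gr T=G[Z']\otimes_DK.
\]

\subsection{The structure of the limit}

Let $P=\bigoplus_j\up\kp_i[Z_i'']_j$ be the graded ultraproduct of the polynomial rings in the variables corresponding to the $z_i''$. By condition (a), \eqref{e:tensor} and \eqref{e:quot}, the graded ring of the filtration $F$ is
\[
\gr_F\tS=G[Z']\otimes_DP.
\]
The natural map $\pi:\tS\to T$ induces on graded rings the surjection given by $P\to P/P_+=K$.

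We use a theorem of Erman, Sam and Snowden (\cite{ess1} for perfect fields, \cite[\S\,6]{ess2} in general): for any fields $\kp_i$, the graded ultraproduct $P'$ of the rings $\kp_i[x_1,x_2,\dots]$ is a polynomial ring over $\up\kp_i$ on a set of homogeneous elements of positive degree. Our ring $P$ is a graded retract of $P'$. Let $\Xi\subset P$ be a set of homogeneous elements lifting a basis of $P_+/P_+^2$. It generates $P$. Because of the retraction it is linearly independent in $P'_+/(P'_+)^2$, and hence it is algebraically independent. Thus $P=K[\Xi]$.

Next, $\pi$ has a section $\sigma:T\to\tS$ which is a local homomorphism of $R$-algebras. Indeed, for $j\geq1$ the map
\[
\tS/F^{j+1}\to(\tS/F^j)\times_{T/\mm^j}(T/\mm^{j+1})
\]
is surjective, since $\gr\pi$ is, and its kernel has square zero. Starting from $T\to K=\tS/F^1$, formal smoothness therefore gives compatible $R$-homomorphisms $T\to\tS/F^j$ lifting the projections $T\to T/\mm^j$. Let $\sigma$ be their limit. Then $\gr\sigma$ is the identity on $G\otimes_DK$, and it sends each $Z'_l$ to $Z'_l+\lambda_l$ for some $\lambda_l\in P_1$.

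Filter the polynomial ring $T[\Xi]$ by the ideals
\[
E^j=\bigoplus_\mu\mm^{\max(j-\deg\mu,\,0)}\mu,
\]
where $\mu$ runs over the monomials in $\Xi$, with their degrees in $P$. Its graded ring is $\gr T\otimes_KK[\Xi]=G[Z']\otimes_DP$. Extend $\sigma$ to $T[\Xi]\to\tS$ by sending each $\xi\in\Xi$ to a lift in $F^{\deg\xi}$. On graded rings this map is the translation $Z'_l\mapsto Z'_l+\lambda_l$ of $(G\otimes_DP)[Z']$, which is an automorphism. We conclude that there are compatible isomorphisms of $R$-algebras
\begin{equation}
\label{e:structure}
T[\Xi]/E^j\cong\tS/F^j\quad(j\geq1),\qquad\text{and so}\qquad\tS\cong\varprojlim_jT[\Xi]/E^j.
\end{equation}

\subsection{End of the proof of Theorem~\ref{t:3}}

By \eqref{e:structure}, the class of $a$ modulo $F^c$ is represented by polynomials in a finite set $\Xi_0\subset\Xi$. Setting all the other variables equal to zero defines a retraction $T[\Xi]\to T[\Xi_0]$ which preserves the filtration. Since $\Xi_0$ is finite, the filtration induces the $(\mm,\Xi_0)$-adic topology on $T[\Xi_0]$. The retraction and the inclusion therefore give $R$-homomorphisms
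\[
\tS\xrightarrow{\ \rho\ }T[[\Xi_0]]\xrightarrow{\ \iota\ }\tS/F^c,\qquad\iota(\rho(a))=a\bmod F^c.
\]
The Noetherian local ring $T[[\Xi_0]]$ is formally smooth over $R_\qq$, because $T$ is. By Remark~\ref{rem:facts}\,(3), $R\to T[[\Xi_0]]$ is regular. Since $f(\rho(a))=0$, Remark~\ref{rem:facts}\,(4) provides $(B,b)\in\BB$ and an $R$-homomorphism $B\to T[[\Xi_0]]$ sending $b$ to $\rho(a)$. Its composite with $\iota$ is the map $\psi$ required in \eqref{e:psi}. The rest of Section~\ref{ss:t2}, and the deduction of Theorem~\ref{t:1}, apply unchanged.
\qed

\end{document}
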